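\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ra}{{\textnormal{RapDec}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\good}{{\textnormal{good}}}

\begin{document}

\title[Circular waves and Riemannian distance sets]{Circular waves and the pinned distance problem on Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich, Liu and Xi proved that a set of Hausdorff dimension greater than $5/4$ in a Riemannian surface has a pinned distance set of positive length. We give a short proof of their theorem that uses no decoupling or wave packets and quotes no projection theorem. The ingredients are integration by parts along geodesics and geodesic circles, and a counting argument at two scales selected by a stopping time.
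\end{abstract}
\maketitle

\section{Introduction}

Falconer \cite{Falc85} asked how large the Hausdorff dimension of a compact set $E\subset\R^d$ must be for its distances to fill a set of positive Lebesgue measure. In the plane he showed that dimension greater than $\frac32$ is enough. The threshold fell to $\frac{13}{9}$ with Bourgain \cite{B94} and to $\frac43$ with Wolff \cite{W99}. Liu \cite{Liu19} showed that above $\frac43$ the distances from a single point of $E$ already suffice, and Guth, Iosevich, Ou and Wang \cite{GIOW} reached this pinned conclusion above $\frac54$.

On a Riemannian manifold $(M,g)$ with distance function $d_g$, the pinned distance sets are
$$\Delta_{g,x}(E)=\{d_g(x,y):y\in E\}.$$
For surfaces, the threshold $\frac32$ follows from the work of Peres and Schlag \cite{PS00}. Our purpose is to give a simple proof of the following improvement.

\begin{theorem}[Iosevich--Liu--Xi \cite{ILX}]\label{main}
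Let $(M,g)$ be a smooth Riemannian surface without boundary, and let $E\subset M$ be a Borel set with $\dim_{\mathcal H}E>\frac54$. Then $\Delta_{g,x}(E)$ has positive Lebesgue measure for some $x\in E$.
\end{theorem}

The regularity of $E$ is left implicit in the statement in \cite{ILX}, whose proof takes $E$ compact. That proof starts from the Bourgain--Demeter theorem \cite{BD15} and derives a microlocal decoupling inequality and its refined form by two inductions on scales. It also needs a microlocal wave packet decomposition, and an extension of Orponen's radial projection theorem \cite{Orp19} which rests on \cite{PS00}.

In the Euclidean plane, Gan, Liu and Wu \cite{GLW}, building on Liu \cite{Liu26}, recently obtained the exponent $\frac54$ without decoupling, as a case of a more general theorem involving packing dimension. Theirs is the closest argument to ours. They split the measure on the pins into uniform pieces and analyze the branching function of each piece with a structure lemma for Lipschitz functions. They then apply $L^2$ ball inflation along the resulting chain of scales, and finish with a separate weighted $L^2$ estimate.

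A proof of Falconer's conjecture itself has been announced by OpenAI \cite{OAI}; see \cite{ILLLR} for an exposition and \cite{Wang} for curved norms. These results concern unpinned distances for translation invariant metrics, and do not contain Theorem \ref{main}. (A further recent preprint on Riemannian distances is mentioned in \cite[\S1.3]{Wang}. We have not seen it.)

Our proof takes place in physical space. By duality, it suffices to show that a superposition of circular waves
$$u(y)=\int f_x(d_g(x,y))\,d\nu(x),$$
with bounded profiles $f_x$ of frequency $R$, satisfies $\int u^2\,dy\lesssim R^{-3/4+O(\epsilon)}$ once a small set of pairs $(x,y)$ is discarded. Here $\nu$ is the measure on the pins. A stopping time assigns to each pin two scales $r\le L$ and a density $V$. Up to factors $R^{O(\epsilon)}$, separating the squares of side $L$ costs $V^{-1}$, separating the squares of side $r$ inside them costs nothing, and the squares of side $r$ contribute $R^{-3/4}V$ in total. For this last step a crude bound on the inner product of two waves is enough. Thus we need no uniform measures, branching functions, iteration or restriction estimates. The curvature of $M$ causes no extra work, and exchanging the roles of the two polar coordinates proves the radial projection estimate as well. We quote only Frostman's lemma and textbook facts on geodesic polar coordinates.

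Several of the ideas are borrowed. Discarding crowded tubes by means of radial projections is due to \cite{GIOW}. Doing so at several scales goes back to \cite{Orp17, KS19} for the dimension of distance sets, and to \cite{Liu26} for their measure. Lemma \ref{step} is a dual form of the ball inflation in \cite{Liu26, GLW}; a similar counting step, and the summation of frequency pieces in $L^1$, appear in \cite{ILLLR}. The balance $\nu(B(x,r))\approx Rr^3$ behind our stopping time also ends the chain of scales in \cite{GLW} when the packing dimension is $2$. Theorem \ref{orth}(ii) is the counterpart of the Fourier decay of arc length used in \cite{Falc85, Mat87}. What we add is the selection of scales in Lemma \ref{scales}, which lets two counting steps and this crude bound reach $\frac54$, and the treatment of both distances and radial projections in polar coordinates.

Section \ref{sec-orth} states the orthogonality estimate for circular waves, and Section \ref{sec-orthproof} proves it. In Section \ref{sec-app} we deduce Theorem \ref{main} from two propositions, which are proved in Sections \ref{sec-bad} and \ref{sec-good}. Radial projections are treated in Section \ref{sec-radial}.

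\medskip
{\bf Notation.} We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Constants may depend on the metric, charts, measures, exponents and cutoffs fixed below, and on orders of differentiation, but never on $R$ or on objects chosen after $R$. The same holds for the small exponent $c>0$, which may change from line to line. A quantity is $\ra(R)$ if it is $O_N(R^{-N})$ for every $N$. The symbol $\partial^k$ stands for any derivative of order $k$. A dyadic number is an integer power of $2$, dyadic squares are half-open, and $\lambda D$ is the concentric dilate of a square $D$. We put $e_\omega=(\cos\omega,\sin\omega)$ and $v\wedge w=v_1w_2-v_2w_1$.

\section{An orthogonality estimate for circular waves}\label{sec-orth}

\subsection{Polar coordinates}\label{sec-polar}
Every point of $M$ lies in a small convex geodesic ball $U$ on which $(x,y)\mapsto\exp_x^{-1}y$ is smooth and has length $d_g(x,y)$; see \cite[Chapter 3]{dC}. Fix such a ball, and identify its tangent planes with $\R^2$ by a smooth orthonormal frame. Fix two distinct points $x_0,y_0\in U$. Throughout, $x,x'$ are close to $x_0$ and $y$ is close to $y_0$. Write
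$$\exp_x^{-1}y=t_x(y)\,e_{\omega_x(y)},\qquad v=v(x,x')=\exp_x^{-1}x'.$$
Here $t_x(y)=d_g(x,y)$, and $\omega_x(y)$ is a smooth function with values in a fixed interval $I$ of length $1$. By the Gauss lemma, in the coordinates $(t,\omega)=(t_x,\omega_x)$ the metric is $dt^2+J_x^2\,d\omega^2$, with $J_x(y)$ smooth and positive.

The sine of the angle at $y$ between the geodesics coming from $x$ and $x'$ is
$$\Theta(x,x',y)=\nabla t_x(y)\wedge\nabla t_{x'}(y).$$
It is smooth, and antisymmetric in $x,x'$. Let $\perp$ denote rotation by $\pi/2$. The coordinate vector fields about $x$ are $\partial_t=\nabla t_x$ and $\partial_\omega=J_x(\nabla t_x)^\perp$, while $\nabla\omega_{x'}=J_{x'}^{-1}(\nabla t_{x'})^\perp$. Hence, in polar coordinates about $x$,
\begin{equation}\label{cross}
\partial_\omega t_{x'}=J_x\,\Theta,\qquad \partial_t\,\omega_{x'}=-J_{x'}^{-1}\,\Theta.
\end{equation}

The only other geometric fact we need is a law of sines.

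\begin{lemma}\label{sines}
Near $(x_0,x_0,y_0)$ there is a smooth positive function $b$ such that
$$\Theta(x,x',y)=b(x,x',y)\,\big(v(x,x')\wedge e_{\omega_x(y)}\big).$$
\end{lemma}

\begin{proof}
Regard $\Theta$ as a function of $(x,v,y)$, and write $\omega=\omega_x(y)$. If $v\wedge e_\omega=0$, then $x$ and $x'$ lie on one geodesic ray issuing from $y$, so $\Theta=0$. Taylor's formula in the linear coordinate $v\wedge e_\omega$ gives the factorization with $b$ smooth.

The gradient of $d_g(\cdot,y)$ at $x$ is $-e_\omega$, so $t_{x'}=t-v\cdot e_\omega+O(|v|^2)$. By smoothness we may differentiate this expansion in $\omega$, and \eqref{cross} gives $J_x\Theta=v\wedge e_\omega+O(|v|^2)$. Thus $b=1/J_x>0$ when $v=0$, and $b>0$ nearby.
\end{proof}

Choose one chart about $x_0$ and one about $y_0$, in which these points are the centers of the unit squares $X=[0,1)^2$ and $Y=[0,1)^2$ respectively. After dilating the charts, everything above is valid on a neighborhood of the closure of $X\times X\times 2Y$. From now on, squares, derivatives and Lebesgue measure refer to these charts. We measure $|x-x'|$ in the maximum norm, and $B(x,s)$ is the closed ball in that norm.

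By compactness, $b\approx J_x\approx1$ and $|v|\approx|x-x'|$. Moreover all the functions above, and the changes of variables $y\leftrightarrow(t_x,\omega_x)$, have uniformly bounded derivatives of each order. Since $\Theta(x,x,y)=0$,
\begin{equation}\label{theta-der}
|\partial_y^k\Theta(x,x',y)|\lesssim|x-x'|\qquad(k\ge0).
\end{equation}
Since $v\wedge e_\omega=|v|\sin(\omega-\arg v)$, we also have
\begin{equation}\label{arcs}
\big|\{\omega\in I:|v(x,x')\wedge e_\omega|\le\delta\}\big|\lesssim\frac{\delta}{\delta+|x-x'|}\qquad(\delta>0).
\end{equation}

\subsection{Waves}
Fix a real even Schwartz function $\varphi$ on $\R$ with $\widehat\varphi=1$ near the origin. Put $\varphi_R(t)=R\varphi(Rt)$ and $\psi_R=\varphi_R-\varphi_{R/2}$.

\begin{definition}
An \emph{$R$-wave} is a function $f=\psi_R*h$, where $h:\R\to[-1,1]$ is measurable.
\end{definition}

As $\widehat{\psi_1}$ vanishes near the origin, $\psi_1$ is the $N$-th derivative of a Schwartz function for each $N$. So an $R$-wave satisfies
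\begin{equation}\label{wave}
|f|\lesssim1,\qquad|f'|\lesssim R,\qquad f=F_N^{(N)}\ \text{ with }\ |F_N|\lesssim_N R^{-N}.
\end{equation}

For a square $D$, let $0\le a_D\le1$ be a smooth function equal to $1$ on $\frac32D$ and supported in $2D$, obtained from one fixed function by translation and dilation. If $D$ runs over the dyadic subsquares of a given size of a dyadic square $D'$, then
\begin{equation}\label{bumps}
\sum_{D\subset D'}a_D\lesssim a_{D'}.
\end{equation}
Indeed, either $D=D'$, or the squares $2D$ lie in $\frac32D'$ and have bounded overlap.

Fix $0<\epsilon<\frac1{10}$. For a large dyadic $R$, let $\tau$ be the dyadic number with
$$R^{-1/2+\epsilon}\le\tau<2R^{-1/2+\epsilon}.$$

\begin{theorem}[Orthogonality of circular waves]\label{orth}
Let $f,\tilde f$ be $R$-waves, let $x,x'\in X$, and put $W(y)=f(t_x(y))\,\tilde f(t_{x'}(y))$.
\begin{enumerate}
\item[(i)] Suppose that $|x-x'|\le\ell$ and $\rho:=\tau\ell^{-1/2}\le1$. Let $a$ be a smooth function supported in $2Y$ with $|\partial^ka|\lesssim\rho^{-k}$ for all $k\ge0$. If $|\Theta(x,x',\cdot)|\ge\tau\ell^{1/2}$ on $\supp a$, then
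$$\int aW\,dy=\ra(R).$$
\item[(ii)] In all cases,
$$\Big|\int a_YW\,dy\Big|\lesssim\tau\,|x-x'|^{-1/2}.$$
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{orth}}\label{sec-orthproof}

All cancellation in this paper comes from the following form of non-stationary phase in one variable.

\begin{lemma}\label{ibp}
Let $f$ be an $R$-wave and $\kappa,\rho>0$. Let $a$ be a smooth function supported in an interval of length $O(1)$, with $|a^{(k)}|\lesssim\rho^{-k}$ for $k\ge0$. Let $\Psi$ be real and smooth near $\supp a$, and suppose that on $\supp a$
$$|\Psi'|\gtrsim\kappa,\qquad|\Psi^{(k+1)}|\lesssim\kappa\rho^{-k}\quad(k\ge1).$$
Then $\big|\int f(\Psi(s))\,a(s)\,ds\big|\lesssim_N(1+R\kappa\rho)^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
The integral is trivially $O(1)$. Put $\mathcal La=-(a/\Psi')'$. By \eqref{wave} and $N$ integrations by parts, the integral equals $\int F_N(\Psi)\,\mathcal L^Na\,ds$. The $k$-th derivative of $1/\Psi'$ is $O(\kappa^{-1}\rho^{-k})$, so $|\mathcal L^Na|\lesssim(\kappa\rho)^{-N}$.
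\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
(i) Put $\kappa=\tau\ell^{1/2}=\ell\rho$. Pass to polar coordinates about $x$, absorbing the Jacobian into $a$. On a circle $t=\text{const}$, the first factor of $W$ is constant and the second is $\tilde f(\Psi(\omega))$ with $\Psi=t_{x'}$. By \eqref{cross} we have $\Psi'=J_x\Theta$. Hence $|\Psi'|\gtrsim\kappa$ on $\supp a$, and \eqref{theta-der} gives
$$|\Psi^{(k+1)}|\lesssim\ell=\kappa\rho^{-1}\le\kappa\rho^{-k}\qquad(k\ge1).$$
Since $R\kappa\rho=R\tau^2\ge R^{2\epsilon}$, Lemma \ref{ibp} shows that the integral in $\omega$ is $\ra(R)$. Now integrate in $t$.

(ii) Take $\ell=|x-x'|$ and define $\rho,\kappa$ as above. The claim is that the integral is $O(\rho)$, so we may assume $\rho\le1$. Let $\chi$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By \eqref{theta-der}, every $y$-derivative of $\Theta/\kappa$ is $O(\rho^{-1})$. So (i) applies to $a=a_Y\,(1-\chi(\Theta/\kappa))$, and this part contributes $\ra(R)=O(\rho)$. The remaining integrand is bounded and supported where $|\Theta|\le2\kappa$. By Lemma \ref{sines} and \eqref{arcs}, that set has area $O(\kappa/\ell)=O(\rho)$.
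\end{proof}

\section{Application to pinned distance sets}\label{sec-app}

\subsection{Frostman measures and duality}
Frostman's lemma \cite[Theorem 8.8]{Mat95} says that a Borel subset of $\R^2$ of positive $\alpha$-dimensional Hausdorff measure contains the compact support of a nonzero measure that gives mass at most $s^\alpha$ to each disc of radius $s$.

Let $E$ be as in Theorem \ref{main}, and fix $\frac54<\alpha<\dim_{\mathcal H}E$. Countably many balls $U$ as in Section \ref{sec-polar} cover $M$, so $\dim_{\mathcal H}(E\cap U)>\alpha$ for one of them. Frostman's lemma, applied in coordinates, gives a measure $\sigma$ with compact support in $E\cap U$. It has no atoms, so we can choose distinct points $x_0,y_0\in\supp\sigma$. The corresponding squares $X$ and $Y$ have positive $\sigma$-measure. Put
$$\mu=\sigma|_Y,\qquad\nu=\sigma|_X+(\text{Lebesgue measure on }X).$$
The Lebesgue term supplies a lower bound: for $x\in X$, $y\in Y$ and $0<s\le1$,
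\begin{equation}\label{frostman}
\mu(B(y,s))\lesssim s^\alpha,\qquad s^2\le\nu(B(x,s))\lesssim s^{5/4}.
\end{equation}
We take $\epsilon$ so small that
\begin{equation}\label{eps}
\tfrac34-4\epsilon>2-\alpha.
\end{equation}

The next two lemmas are standard. Each is used once for distances and once for radial projections. Families of waves $f_x(t)$ are always assumed Borel in $(x,t)$.

\begin{lemma}\label{duality}
Let $\Phi_x$ denote either $t_x$ or $\omega_x$, and let $\mu_x=(\Phi_x)_*\mu$. Suppose that, for all large dyadic $R$ and all families $(f_x)_{x\in X}$ of $R$-waves,
\begin{equation}\label{goal}
\int\Big|\int f_x(\Phi_x(y))\,d\nu(x)\Big|\,d\mu(y)\lesssim R^{-c}.
\end{equation}
Then $\mu_x$ is absolutely continuous for $\nu$-almost every $x$, and for large dyadic $R_0$,
$$\int\|\mu_x-\varphi_{R_0}*\mu_x\|_{L^1}\,d\nu(x)\lesssim R_0^{-c}.$$
\end{lemma}

\begin{proof}
Take $f_x=\psi_R*\operatorname{sgn}(\psi_R*\mu_x)$. As $\psi_R$ is even, $\|\psi_R*\mu_x\|_{L^1}=\int f_x(\Phi_x(y))\,d\mu(y)$. Summing \eqref{goal} over dyadic $R>R_0$, we get
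$$\int\sum_{R>R_0}\|\psi_R*\mu_x\|_{L^1}\,d\nu(x)\lesssim R_0^{-c}.$$
So $\sum_{R>R_0}\psi_R*\mu_x$ converges in $L^1$ for $\nu$-almost every $x$. The series telescopes, and its sum as a distribution is $\mu_x-\varphi_{R_0}*\mu_x$.
\end{proof}

\begin{lemma}\label{transfer}
Let $w:Y\to\R$ be $O(R)$-Lipschitz on each dyadic square of side $1/R$. If $\int_Yw^2\,dy\lesssim R^{-\beta}$ for a fixed $\beta>2-\alpha$, then $\int|w|\,d\mu\lesssim R^{-c}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $(1+\eta)(2-\alpha)<\beta$, and divide $Y$ into dyadic squares $S$ of side $s\approx R^{-1-\eta}$. On $S$ we have $|w|\le s^{-1}\|w\|_{L^2(S)}+O(Rs)$. Since $\sum_S\mu(S)^2\lesssim s^\alpha$, the Cauchy--Schwarz inequality gives
$$\int|w|\,d\mu\lesssim s^{\alpha/2-1}R^{-\beta/2}+Rs\lesssim R^{-c}.\qedhere$$
\end{proof}

\subsection{The choice of two scales}
For $A\subset X$, let $\cD_s(A)$ be the family of dyadic squares of side $s$ that meet $A$.

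\begin{lemma}\label{scales}
For large $R$, the square $X$ can be partitioned into $O((\log R)^3)$ Borel sets $A$, each of which comes with dyadic numbers $r,L,V$ satisfying
$$\tau L^{1/2}\le r\le\tau\le L\le V\le1$$
and has the following properties.
\begin{enumerate}
\item[(a)] A dyadic square of side $s\in[L,1]$ contains $O(V^{-1}s/L)$ members of $\cD_L(A)$.
\item[(b)] A dyadic square of side $s\in[r,L]$ contains $O(s/r)$ members of $\cD_r(A)$.
\item[(c)] For every $x\in A$,
$$\int_{B(x,\tau)}|x-x'|^{-1/2}\,d\nu(x')\lesssim\tau^{1/2}V.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$ and write $m(s)=\nu(B(x,s))$. Let $V\le1$ be the largest dyadic number such that
$$m(r)\ge Vr\quad\text{for some dyadic }r\in[\tau V^{1/2},\tau],$$
and take the largest such $r$. By \eqref{frostman}, the choice $V=r=\tau$ qualifies, and $m(r)/r\lesssim\tau^{1/4}$. So $\tau\le V\le\frac12$ for large $R$. Let $L\ge\tau$ be the smallest dyadic number such that
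$$m(L)\ge VL.$$
Since $m(V)\ge V^2$, it exists and $L\le V$.

As $2V$ does not qualify, $m(s)<2Vs$ for dyadic $s\in[\tau(2V)^{1/2},\tau]$. By the minimality of $L$, the same holds for dyadic $s\in[\tau,L/2]$. Since $m$ is nondecreasing, it follows that
\begin{equation}\label{gap}
m(s)\lesssim Vs\qquad\text{whenever }\ \tau V^{1/2}\le s\le\max(\tau,L/2).
\end{equation}
Partition $X$ according to the triple $(r,L,V)$. This is a Borel function of $x$ whose entries are dyadic numbers in $[\tau^{3/2},1]$, so there are $O((\log R)^3)$ classes. Let $A$ be one of them.

(a) Pick a point of $A$ in each of the squares being counted. The balls of radius $L$ about these points have bounded overlap, and each has mass at least $VL$. They all lie in the ball of radius $2s$ about any one of the points, which has mass $O(s)$ by \eqref{frostman}.

(b) If $s\le L/4$, argue in the same way with balls of radius $r$. Each has mass at least $Vr$, and the ball of radius $2s$ has mass $O(Vs)$ by \eqref{gap}. If $s>L/4$, then either $s<4r$ and the claim is trivial, or we split the square into sixteen squares of side $s/4\in[r,L/4]$.

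(c) By \eqref{gap} and a sum over dyadic annuli, the region $\tau V^{1/2}<|x-x'|\le\tau$ contributes $O(\tau^{1/2}V)$. The remaining ball has mass $m_0\lesssim\tau V^{3/2}$, again by \eqref{gap}. By \eqref{frostman}, its contribution is at most a constant times
$$\sum_{s\text{ dyadic}}s^{-1/2}\min(s^{5/4},m_0)\lesssim m_0^{3/5}\lesssim\tau^{3/5}V^{9/10}\le\tau^{1/2}V.$$
Here the sum is geometric on either side of $s=m_0^{4/5}$, and the last step uses $\tau\le V$.
\end{proof}

\subsection{Good and bad squares}
Fix a large dyadic $R$, a family $(f_x)$ of $R$-waves, and one of the sets $A$ of Lemma \ref{scales}. For a Borel set $G\subset X$ put
$$u_G(y)=\int_Gf_x(t_x(y))\,d\nu(x).$$
We make the same construction at two levels, each described by a triple $(\delta,\ell,K)$:
$$\text{coarse level: }(\delta,\ell,K)=(L,1,V^{-1}),\qquad\text{fine level: }(\delta,\ell,K)=(r,L,1).$$
At both levels $\tau\ell^{1/2}\le\delta\le\ell$, and Lemma \ref{scales} says that
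\begin{equation}\label{sparse}
\text{a dyadic square of side $s\in[\delta,\ell]$ contains $O(Ks/\delta)$ members of $\cD_\delta(A)$.}
\end{equation}

Put $\rho=\tau\ell^{-1/2}\in[\tau,1]$. A \emph{window} is a dyadic square $D\subset Y$ with side in $(\rho/2,\rho]$. For $q,q'\in\cD_\delta(A)$, write $q\sim_Dq'$ if $q$ and $q'$ lie in the same dyadic square of side $\ell$ and
$$|\Theta(x,x',y)|\le\delta\quad\text{for some }(x,x',y)\in q\times q'\times2D.$$
This relation is symmetric. It says that $q$ and $q'$ are aligned when seen from $D$. Call $q$ \emph{bad for $D$} if
$$\#\{q':q\sim_Dq'\}>R^\epsilon K,$$
and \emph{good for $D$} otherwise.

Each $y\in Y$ lies in one coarse window $D$, of side $\tau$, and in one fine window $D'\supset D$. Let $A(y)$ be the set of $x\in A$ whose square in $\cD_L(A)$ is good for $D$ at the coarse level, and whose square in $\cD_r(A)$ is good for $D'$ at the fine level. Define
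$$u_\good(y)=u_{A(y)}(y).$$

\begin{proposition}[Bad squares]\label{bad}
$\displaystyle\int|u_A-u_\good|\,d\mu\lesssim R^{-c}$.
\end{proposition}

\begin{proposition}[Good squares]\label{goodprop}
$\displaystyle\int_Yu_\good^2\,dy\lesssim R^{-3/4+4\epsilon}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The set $A(y)$ is constant on each coarse window, so $u_\good$ is $O(R)$-Lipschitz there by \eqref{wave}. Proposition \ref{goodprop}, \eqref{eps} and Lemma \ref{transfer} give $\int|u_\good|\,d\mu\lesssim R^{-c}$. Adding Proposition \ref{bad} and summing over the $O((\log R)^3)$ sets $A$, we obtain \eqref{goal} with $\Phi_x=t_x$.

By Lemma \ref{duality}, $(t_x)_*\mu$ is absolutely continuous for $\nu$-almost every $x$. Since $\nu\ge\sigma|_X\ne0$, this holds for some $x\in X\cap\supp\sigma\subset E$. The measure $(t_x)_*\mu$ is nonzero and is carried by the compact set $t_x(\supp\mu)\subset\Delta_{g,x}(E)$, which therefore has positive Lebesgue measure.
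\end{proof}

\section{$L^1$ estimate for bad squares}\label{sec-bad}

We shall see that, at each pin, the bad windows occupy a set of directions of small length. The following version of Orponen's radial projection theorem converts length into $\mu$-measure. It is proved in Section \ref{sec-radial}.

\begin{theorem}\label{radial}
Let $\Omega\subset X\times I$ be a Borel set whose sections $\Omega_x$ all have length at most $\eta$. Then
$$(\nu\times\mu)\{(x,y):\omega_x(y)\in\Omega_x\}\lesssim\eta^c.$$
\end{theorem}

\begin{proof}[Proof of Proposition \ref{bad}]
Waves are bounded, so $|u_A(y)-u_\good(y)|\lesssim\nu(A\setminus A(y))$. Fix one of the two levels, and call $(x,y)\in A\times Y$ bad if the square $q\in\cD_\delta(A)$ containing $x$ is bad for the window $D$ containing $y$. It suffices to show that the bad pairs have $(\nu\times\mu)$-measure $O(R^{-c})$.

For $x\in A$, let $Z(x)$ be the set of centers of those members of $\cD_\delta(A)$ that lie in the same dyadic square of side $\ell$ as $x$. With a large constant $C$, put
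$$n(x,\omega)=\#\{z\in Z(x):|v(x,z)\wedge e_\omega|\le C\delta\}.$$
Suppose that $x\in q$, $y\in D$ and $q\sim_Dq'$, and let $z$ be the center of $q'$. On $q\times q'\times2D$, the function $\Theta$ is $O(1)$-Lipschitz in its first two variables and, by \eqref{theta-der}, $O(\ell)$-Lipschitz in the third. Hence
$$|\Theta(x,z,y)|\lesssim\delta+\ell\rho\le2\delta.$$
By Lemma \ref{sines}, $z$ is counted by $n(x,\omega_x(y))$ if $C$ is large enough. So for a bad pair $(x,y)$, the angle $\omega_x(y)$ belongs to
$$\Omega_x=\{\omega\in I:n(x,\omega)>R^\epsilon K\}.$$

On the other hand, \eqref{arcs} and \eqref{sparse} give
$$\int_In(x,\omega)\,d\omega\lesssim\sum_{z\in Z(x)}\frac{\delta}{\delta+|x-z|}\lesssim\sum_{\substack{\delta\le s\le\ell\\ s\text{ dyadic}}}\frac\delta s\cdot\frac{Ks}\delta\lesssim K\log R.$$
By Chebyshev's inequality, $|\Omega_x|\lesssim R^{-\epsilon}\log R$. Set $\Omega_x=\emptyset$ for $x\notin A$ and apply Theorem \ref{radial}.
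\end{proof}

\section{$L^2$ estimate for good squares}\label{sec-good}

\begin{lemma}\label{step}
At either level, let $D$ be a window. Let $G\subset A$ be a Borel set that lies in one dyadic square of side $\ell$ and meets no square that is bad for $D$. Then
$$\int a_D\,u_G^2\,dy\le R^\epsilon K\sum_{q\in\cD_\delta(A)}\int a_D\,u_{G\cap q}^2\,dy+\ra(R).$$
\end{lemma}

\begin{proof}
Expand $u_G^2=\sum_{q,q'}u_{G\cap q}\,u_{G\cap q'}$, where $q,q'$ run over the squares meeting $G$. If $q\not\sim_Dq'$, then all $x\in q$ and $x'\in q'$ satisfy $|x-x'|\le\ell$ and $|\Theta(x,x',\cdot)|>\delta\ge\tau\ell^{1/2}$ on $2D$. By Theorem \ref{orth}(i), integrated in $x$ and $x'$, these terms contribute $\ra(R)$ in total. For the other terms, use
$$u_{G\cap q}\,u_{G\cap q'}\le\tfrac12\big(u_{G\cap q}^2+u_{G\cap q'}^2\big).$$
The lemma follows, since $\sim_D$ is symmetric and each square meeting $G$ is related to at most $R^\epsilon K$ squares.
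\end{proof}

\begin{proof}[Proof of Proposition \ref{goodprop}]
Below, $Q$ runs over $\cD_L(A)$ and $q$ over $\cD_r(A)$. The numbers of squares and windows, and the factor $V^{-1}$, are $R^{O(1)}$. So the errors from Lemma \ref{step} add up to $\ra(R)$, and we omit them.

Fix a fine window $D'$, and let $G$ be the set of points of $A$ whose square $q$ is good for $D'$. On a coarse window $D\subset D'$, the set $A(y)$ is the union of the sets $G\cap Q$ with $Q$ good for $D$. Lemma \ref{step} at the coarse level, applied to this union, gives
$$\int_Du_\good^2\le R^\epsilon V^{-1}\sum_Q\int a_D\,u_{G\cap Q}^2.$$
Sum over $D\subset D'$ using \eqref{bumps}, and then apply Lemma \ref{step} at the fine level to each set $G\cap Q$. As $G\cap q$ is either $A\cap q$ or empty, we obtain
$$\int_{D'}u_\good^2\lesssim R^\epsilon V^{-1}\sum_Q\int a_{D'}\,u_{G\cap Q}^2\le R^{2\epsilon}V^{-1}\sum_q\int a_{D'}\,u_{A\cap q}^2.$$
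Summing over $D'\subset Y$ and using \eqref{bumps} again,
$$\int_Yu_\good^2\lesssim R^{2\epsilon}V^{-1}\sum_q\int a_Y\,u_{A\cap q}^2.$$

If $x\in q$ then $q\subset B(x,\tau)$, because $r\le\tau$. Therefore Theorem \ref{orth}(ii) and Lemma \ref{scales}(c) give
$$\sum_q\int a_Y\,u_{A\cap q}^2\lesssim\tau\int_A\int_{B(x,\tau)}|x-x'|^{-1/2}\,d\nu(x')\,d\nu(x)\lesssim\tau^{3/2}V.$$
The factors of $V$ cancel, and $R^{2\epsilon}\tau^{3/2}\lesssim R^{-3/4+4\epsilon}$.
\end{proof}

\section{Radial projections on surfaces}\label{sec-radial}

In Section \ref{sec-orthproof} we integrated by parts along the circles about $x$, using the first identity in \eqref{cross}. We now integrate by parts along the rays from $x$, using the second.

\begin{proof}[Proof of Theorem \ref{radial}]
Let $(f_x)$ be any family of $R$-waves, and put
$$w(y)=\int f_x(\omega_x(y))\,d\nu(x).$$
Fix $x\ne x'$ and use polar coordinates about $x$. On a ray $\omega=\text{const}$, the function $f_x(\omega_x)$ is constant. By \eqref{cross} and Lemma \ref{sines},
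$$\partial_t\,\omega_{x'}=-\frac b{J_{x'}}\,(v\wedge e_\omega).$$
The factor $b/J_{x'}$ is $\approx1$ and has bounded derivatives, while $v\wedge e_\omega$ does not depend on $t$. So Lemma \ref{ibp} applies to the integral in $t$, with $\kappa=|v\wedge e_\omega|$ and $\rho=1$. It gives
$$\Big|\int a_Y\,f_x(\omega_x)\,f_{x'}(\omega_{x'})\,dy\Big|\lesssim\int_I\frac{d\omega}{(1+R|v\wedge e_\omega|)^2}\lesssim\frac1{R\,|x-x'|}.$$
By \eqref{frostman}, $|x-x'|^{-1}$ is integrable with respect to $\nu\times\nu$. Hence $\int_Yw^2\,dy\lesssim R^{-1}$. Since $w$ is $O(R)$-Lipschitz and $1>2-\alpha$, Lemma \ref{transfer} yields \eqref{goal} with $\Phi_x=\omega_x$.

Now let $\mu_x=(\omega_x)_*\mu$. We have $|\varphi_{R_0}*\mu_x|\lesssim R_0$ pointwise, so Lemma \ref{duality} gives, for large dyadic $R_0$,
$$(\nu\times\mu)\{(x,y):\omega_x(y)\in\Omega_x\}=\int\mu_x(\Omega_x)\,d\nu(x)\lesssim R_0\,\eta+R_0^{-c}.$$
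We may assume that $\eta>0$ is small, and the choice $R_0\approx\eta^{-1/2}$ finishes the proof.
\end{proof}

\end{document}
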